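\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbf E}
\newcommand{\bq}{\breve q}
\newcommand{\bQ}{\breve Q}
\newcommand{\bX}{\breve X}

\title{On the periodic regime of the $M_t/M_t/K_t+M_t$ queue\\ in heavy traffic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of Puhalskii's heavy traffic theorem for Markovian many-server queues with abandonment whose rates and number of servers are periodic in time. The periodic number-of-customers processes are shown to converge on the fluid and diffusion scales, with no hypotheses added. The argument rests on one pathwise contraction inequality and on the balance of arrivals and departures over a period. Steady-state limits for time-homogeneous queues follow as a special case.
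\end{abstract}

\section{Introduction}

Many-server queues with impatient customers are standard models of call centres, where demand and staffing follow a daily cycle. For constant parameters, heavy traffic limits of the steady state were found by Fleming, Simon, and Stolyar \cite{FSS} and Garnett, Mandelbaum, and Reiman \cite{GMR} under critical load, and by Whitt \cite{W} under overload. Gurvich \cite{G} and Braverman, Dai, and Feng \cite{BDF} supply error bounds, and Dai, Dieker, and Gao \cite{DDG} allow phase-type service. For time-varying parameters, Mandelbaum, Massey, and Reiman \cite{MMR} obtain fluid and diffusion limits on finite intervals. Puhalskii \cite{P} treats the large-time behaviour in the periodic case. His main theorem says that the periodic version of the number-of-customers process, centred and scaled, converges in distribution to a periodic diffusion. His proof, the only one known to me, first establishes fluid and diffusion limits for random initial states. It then obtains tightness from second-moment bounds that are uniform in time, and identifies the subsequential limits by a reflection coupling.

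The aim here is to prove that theorem, and its fluid counterpart, directly. An extra customer raises the departure rate by at least the smaller of the service and abandonment rates. For this reason, the integral map that turns the noise into the number of customers forgets the initial state geometrically fast, and it is Lipschitz in the noise with constant $2$ on the whole half-line. Applied over one period, this inequality bounds the first moment of the periodic process, because the variance of the noise over a period is known exactly: on average, as many customers leave as arrive. The bound gives the fluid limit at once. Applied over many periods, the same inequality shows that the periodic process is nearly a continuous function of the noise alone, so the diffusion limit follows from the martingale central limit theorem. There is no need for limit theorems with random initial states, second moments of the queue, modulus-of-continuity estimates, subsequences, or the reflection coupling. No result of \cite{P} or \cite{MMR} is used.

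The ingredients have precedents. The use of a martingale and a continuous integral map is surveyed by Pang, Talreja, and Whitt \cite{PTW}. Gamarnik and Zeevi \cite{GZ} bound stationary moments by averaging a drift inequality, and Budhiraja and Lee \cite{BL} derive moment bounds from the time-uniform Lipschitz property of the Skorohod map. Loss of memory is used to obtain periodic regimes by Zeifman et al.\ \cite{Z} for birth-and-death processes and by Liu and Whitt \cite{LW} for fluid queues. Jin, Pang, Pei, and Xu \cite{JPPX} use $n$-dependent integral maps and the contractivity of the limit equation for a time-homogeneous queue with batch arrivals. The periodic diffusion is constructed below by the backward iteration of Letac \cite{L}, see also Diaconis and Freedman \cite{DF}, and the last step of the proof is the approximation argument of Billingsley \cite[Theorem 3.2]{B}.

Section~\ref{sec:model} describes the model and states the contraction inequality. Section~\ref{sec:per} contains the fluid limit (Theorem~\ref{th:fluid}) and the main result, the diffusion limit (Theorem~\ref{th:diff}). Section~\ref{sec:stat} specialises them to constant parameters. The inequality is verified in the appendix.

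\paragraph{Notation and conventions.}
A period $T>0$ is fixed throughout. Let $\D$ be the space of real c\`adl\`ag functions on $\R_+$ with the $J_1$-topology, and let $\Rightarrow$ denote convergence in distribution. For $y\in\D$, put $\|y\|_t=\sup_{s\le t}|y_s|$ and $(S_\ell y)_t=y_{\ell T+t}$. A process $X$ is \emph{periodic} if $S_1X$ has the same law as $X$. The space $\D$ carries the metric of \cite[Section 3.5]{EK}, which does not exceed $\sup_t|y_t-y'_t|$. Locally uniform convergence implies convergence in $\D$, and the converse holds when the limit is continuous. Apart from basic martingale theory, three textbook results are used.
\begin{itemize}
\item[(A)] For an irreducible aperiodic Markov chain on a countable set, either the law of the chain converges in total variation to one and the same invariant distribution from every initial distribution, or all $\ell$-step transition probabilities tend to zero as $\ell\to\infty$ \cite[Theorem 8.18]{K}.
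\item[(B)] Let $M^n$ be local martingales with $M^n_0=0$ and jumps bounded by constants that tend to zero. If the quadratic variations satisfy $[M^n]_t\to v_t$ in probability for each $t$, where $v$ is continuous and deterministic, then $M^n\Rightarrow M$, the continuous centred Gaussian process with independent increments and $\E M_t^2=v_t$ \cite[Theorem 7.1.4]{EK}.
\item[(C)] Let $h^n,h:\D\to\D$ be measurable and such that $h^n(y^n)\to h(y)$ whenever $y^n\to y$ with $y$ continuous. If $Y^n\Rightarrow Y$ and $Y$ has continuous paths, then $h^n(Y^n)\Rightarrow h(Y)$ \cite[Theorem 4.27]{K}.
\end{itemize}

\section{The number-of-customers processes and a contraction}
\label{sec:model}

At time $t$, the $n$th queue has arrival rate $\lambda^n_t$, service rate $\mu^n_t$, abandonment rate $\theta^n_t$, and $K^n_t$ servers. The corresponding limit parameters are $\lambda_t,\mu_t,\theta_t$, and $\kappa_t$. All these functions are $\R_+$-valued, measurable, and $T$-periodic, and the rates are locally integrable. Put
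\[
\rho_n=\exp\Bigl(-\int_0^T\mu^n_s\wedge\theta^n_s\,ds\Bigr),\qquad
\rho=\exp\Bigl(-\int_0^T\mu_s\wedge\theta_s\,ds\Bigr).
\]
As in \cite{P}, it is assumed throughout that $\rho<1$. The further assumption of \cite{P} that $\int_0^T\lambda_s\,ds>0$ will not be needed. For $x\in\R$, let
\[
d^n_t(x)=\mu^n_t\Bigl(x\wedge \frac{K^n_t}{n}\Bigr)+\theta^n_t\Bigl(x-\frac{K^n_t}{n}\Bigr)^+,\qquad
d_t(x)=\mu_t(x\wedge\kappa_t)+\theta_t(x-\kappa_t)^+ .
\]
The number of customers $Q^n$ is the birth-and-death process on $\Z_+$ with birth rate $\lambda^n_t$ and with death rate $n\,d^n_t(k/n)=\mu^n_t(k\wedge K^n_t)+\theta^n_t(k-K^n_t)^+$ in state $k$. Its births form a Poisson process $A^n$ of rate $\lambda^n_t$. Compensating the jumps of $Q^n$ gives
\begin{equation}\label{eq:Q}
Q^n_t=Q^n_0+\int_0^t\bigl(\lambda^n_s-n\,d^n_s(Q^n_s/n)\bigr)\,ds+\sqrt n\,M^n_t ,
\end{equation}
where $M^n$ is a local martingale of locally bounded variation with jumps $\pm1/\sqrt n$. Thus $n[M^n]_t$ counts the arrivals and departures up to time $t$. The departures number $A^n_t+Q^n_0-Q^n_t$, so
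\begin{equation}\label{eq:QV}
[M^n]_t=\frac{2A^n_t+Q^n_0-Q^n_t}{n}\,.
\end{equation}
If $\E Q^n_0<\infty$, then $[M^n]_t$ is integrable, so $M^n$ is a martingale and $\E(M^n_t)^2=\E[M^n]_t$.

Call a measurable function $F_t(x)$ on $\R_+\times\R$ a \emph{$(\mu,\theta)$-drift} if it is $T$-periodic in $t$, the function $t\mapsto F_t(0)$ is locally integrable, and
\[
\mu_t\wedge\theta_t\le\frac{F_t(x)-F_t(x')}{x-x'}\le\mu_t\vee\theta_t\qquad\text{for all }t\text{ and }x\ne x'.
\]
For example, $d$ is a $(\mu,\theta)$-drift and $d^n$ is a $(\mu^n,\theta^n)$-drift.

\begin{lemma}\label{le:con}
Let $F$ be a $(\mu,\theta)$-drift. For $x\in\R$ and $y\in\D$, the equation
\[
z_t=x+y_t-\int_0^tF_s(z_s)\,ds
\]
has a unique solution $z=\Phi_F(x,y)$ in $\D$. The map $\Phi_F$ is measurable and, for all $t$,
\begin{align}
|\Phi_F(x,y)_t-\Phi_F(x',y')_t|&\le\rho^{\lfloor t/T\rfloor}|x-x'|+2\|y-y'\|_t\,,\label{eq:con}\\
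|\Phi_F(x,y)_t|&\le\rho^{\lfloor t/T\rfloor}|x|+2\Bigl\|y-\int_0^\cdot F_s(0)\,ds\Bigr\|_t\,.\label{eq:bd}
\end{align}
The same holds for $(\mu^n,\theta^n)$-drifts, with $\rho_n$ in place of $\rho$.
\end{lemma}

By uniqueness, the path of $z$ after time $s$ is determined by $z_s$ and $y_{s+\cdot}-y_s$. Since $F$ is periodic,
\begin{equation}\label{eq:flow}
S_1z=\Phi_F(z_T,\,S_1y-y_T).
\end{equation}

\section{Convergence of the periodic regimes}
\label{sec:per}

The first two lemmas construct the periodic regimes of the queue and of the fluid model.

\begin{lemma}\label{le:Q}
If $\rho_n<1$, then $Q^n$ has a periodic version $\bQ^n$, which is unique in law, and $\E\bQ^n_0<\infty$. For every initial distribution, the law of $S_\ell Q^n$ converges in total variation to that of $\bQ^n$ as $\ell\to\infty$.
\end{lemma}

\begin{proof}
Let $Q^n_0=k$ and $m_t=\E Q^n_t$. By \eqref{eq:Q}, $m$ is absolutely continuous and $\dot m_t\le\lambda^n_t-(\mu^n_t\wedge\theta^n_t)m_t$ a.e. Hence $m_{(\ell+1)T}\le\rho_nm_{\ell T}+\int_0^T\lambda^n_s\,ds$, and
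\[
m_{\ell T}\le\rho_n^\ell\,k+\frac{1}{1-\rho_n}\int_0^T\lambda^n_s\,ds .
\]
If $\int_0^T\lambda^n_s\,ds=0$, it follows that $Q^n_{\ell T}\to0$ in probability. Otherwise, the homogeneous chain $(Q^n_{\ell T})_{\ell\ge0}$ can go from any state to any state in one step, by a period without departures or a period without arrivals. Its means are bounded, which excludes the second alternative in (A). In both cases, the law of $Q^n_{\ell T}$ converges in total variation, from any initial distribution, to a unique invariant law. That law has a finite mean by Fatou's lemma. Take it as the law of $\bQ^n_0$. It remains to note that the conditional law of $S_\ell Q^n$ given $Q^n_{\ell T}$ does not depend on $\ell$.
\end{proof}

\begin{lemma}\label{le:q}
The equation
\begin{equation}\label{eq:q}
q_t=q_0+\int_0^t\bigl(\lambda_s-d_s(q_s)\bigr)\,ds
\end{equation}
has a unique $T$-periodic solution $\bq$. This solution is bounded and nonnegative.
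\end{lemma}

\begin{proof}
By \eqref{eq:con}, the map $q_0\mapsto q_T$ is a contraction of $\R$, and by \eqref{eq:flow} its unique fixed point gives the only periodic solution. That solution is continuous, hence bounded. Since $d_t(x)\le0$ for $x\le0$, a solution cannot decrease while it is negative. Hence the contraction maps $\R_+$ into itself, the fixed point lies in $\R_+$, and $\bq\ge0$.
\end{proof}

From now on, $M^n$ and $A^n$ refer to $\bQ^n$. Define
\begin{gather*}
\alpha^n_t=\sqrt n\Bigl(\frac{\lambda^n_t}{n}-\lambda_t\Bigr),\quad
\beta^n_t=\sqrt n(\mu^n_t-\mu_t),\quad
\gamma^n_t=\sqrt n(\theta^n_t-\theta_t),\quad
\delta^n_t=\sqrt n\Bigl(\frac{K^n_t}{n}-\kappa_t\Bigr),\\
\bX^n_t=\sqrt n\Bigl(\frac{\bQ^n_t}{n}-\bq_t\Bigr),\qquad
g^n_t(x)=\sqrt n\Bigl(d^n_t\Bigl(\bq_t+\frac{x}{\sqrt n}\Bigr)-d_t(\bq_t)\Bigr).
\end{gather*}
The process $\bX^n$ is periodic and $g^n$ is a $(\mu^n,\theta^n)$-drift. By \eqref{eq:Q} and \eqref{eq:q},
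\begin{equation}\label{eq:X}
\bX^n=\Phi_{g^n}(\bX^n_0,Y^n),\qquad\text{where } Y^n_t=\int_0^t\alpha^n_s\,ds+M^n_t .
\end{equation}
One moment bound serves for both scalings.

\begin{lemma}\label{le:mom}
Let $\rho_n<1$ and $R^n_t=\int_0^t(\alpha^n_s-g^n_s(0))\,ds$. Then
\[
\E\|\bX^n\|_T\le\frac{4B_n}{1-\rho_n}\,,\qquad\text{where }
B_n=\|R^n\|_T+\Bigl(\frac8n\int_0^T\lambda^n_s\,ds\Bigr)^{1/2}.
\]
\end{lemma}

\begin{proof}
Since $\E\bQ^n_T=\E\bQ^n_0<\infty$, \eqref{eq:QV} gives $\E[M^n]_T=(2/n)\int_0^T\lambda^n_s\,ds$. By Doob's inequality, $\E\|R^n+M^n\|_T\le B_n$. Periodicity, \eqref{eq:X}, and \eqref{eq:bd} at $t=T$ yield
\[
\E|\bX^n_0|=\E|\bX^n_T|\le\rho_n\E|\bX^n_0|+2B_n .
\]
The left side is finite, so $\E|\bX^n_0|\le2B_n/(1-\rho_n)$. By \eqref{eq:bd} again, $\E\|\bX^n\|_T\le\E|\bX^n_0|+2B_n$.
\end{proof}

\begin{theorem}\label{th:fluid}
Suppose that $\int_0^t\lambda^n_s/n\,ds\to\int_0^t\lambda_s\,ds$ and $K^n_t/n\to\kappa_t$ for every $t$, and that $\int_0^T(|\mu^n_s-\mu_s|+|\theta^n_s-\theta_s|)\,ds\to0$. Then $\rho_n\to\rho$, so that $\bQ^n$ is defined for all large $n$, and
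\[
\lim_{n\to\infty}\E\|\bQ^n/n-\bq\|_L=0\qquad\text{for every }L>0 .
\]
\end{theorem}

\begin{proof}
The convergence $\rho_n\to\rho$ is clear. By periodicity one may take $L=T$, and by Lemma~\ref{le:mom} it is enough to show that $\|R^n\|_T/\sqrt n\to0$. Write
\[
\frac{R^n_t}{\sqrt n}=\int_0^t\Bigl(\frac{\lambda^n_s}{n}-\lambda_s\Bigr)ds-\int_0^t\bigl(d^n_s(\bq_s)-d_s(\bq_s)\bigr)\,ds .
\]
The first integral tends to zero uniformly on $[0,T]$, because monotone functions that converge pointwise to a continuous limit converge uniformly. So does the second, by the hypotheses and dominated convergence, because
\[
|d^n_s(\bq_s)-d_s(\bq_s)|\le\bigl(|\mu^n_s-\mu_s|+|\theta^n_s-\theta_s|\bigr)\bq_s+(\mu_s+\theta_s)\bigl(|K^n_s/n-\kappa_s|\wedge\bq_s\bigr).\qedhere
\]
\end{proof}

Let $\alpha,\beta,\gamma$ be locally integrable functions, let $\delta$ be a locally bounded measurable function, and put
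\[
g_t(x)=\beta_t(\bq_t\wedge\kappa_t)+\gamma_t(\bq_t-\kappa_t)^++
\begin{cases}
\mu_tx&\text{if }\bq_t<\kappa_t,\\
\mu_t(x\wedge\delta_t)+\theta_t(x-\delta_t)^+&\text{if }\bq_t=\kappa_t,\\
\mu_t\delta_t+\theta_t(x-\delta_t)&\text{if }\bq_t>\kappa_t .
\end{cases}
\]
The following is the main theorem of \cite{P}.

\begin{theorem}\label{th:diff}
Suppose that $\int_0^t\alpha^n_s\,ds\to\int_0^t\alpha_s\,ds$, $\beta^n_t\to\beta_t$, $\gamma^n_t\to\gamma_t$, and $\delta^n_t\to\delta_t$ uniformly on bounded intervals. Then the equation
\begin{equation}\label{eq:sde}
X_t=X_0+\int_0^t\bigl(\alpha_s-g_s(X_s)\bigr)\,ds+\int_0^t\sqrt{\lambda_s+d_s(\bq_s)}\,dW_s ,
\end{equation}
with $W$ a standard Wiener process, has a periodic solution $\bX$ which is a Markov process and for which $\bX_0$ is independent of $W$. Every periodic solution has the same law as $\bX$, and $\bX^n\Rightarrow\bX$ in $\D$.
\end{theorem}

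\begin{proof}
The hypotheses imply those of Theorem~\ref{th:fluid}. They also imply that $\beta$, $\gamma$, and $\delta$ are $T$-periodic and that $\int_T^{T+t}\alpha_s\,ds=\int_0^t\alpha_s\,ds$. Thus $g$ is a $(\mu,\theta)$-drift, and \eqref{eq:sde} reads
\[
X=\Phi_g(X_0,Y),\qquad\text{where } Y_t=\int_0^t\alpha_s\,ds+\int_0^t\sqrt{\lambda_s+d_s(\bq_s)}\,dW_s .
\]
The process $Y$ is continuous, has independent increments, and $S_1Y-Y_T$ is distributed as $Y$.

\smallskip
\emph{Step 1: a periodic solution exists.} Let $Y^{(0)}=Y$, let $Y^{(1)},Y^{(2)},\dots$ be copies of $Y$ that are independent of each other and of $W$, and put $\varphi_k(x)=\Phi_g(x,Y^{(k)})_T$. By Lemma~\ref{le:con}, each $\varphi_k$ is Lipschitz with constant $\rho$, and $\E|\varphi_k(0)|<\infty$. The variables $\xi_k=\varphi_1\circ\dots\circ\varphi_k(0)$ satisfy $|\xi_{k+1}-\xi_k|\le\rho^k|\varphi_{k+1}(0)|$, so they converge a.s.\ to some $\xi$ independent of $W$. Since $\varphi_0(\xi_k)$ is distributed as $\xi_{k+1}$, the variable $\varphi_0(\xi)$ is distributed as $\xi$. Put $\bX=\Phi_g(\xi,Y)$. The increments of $Y$ after time $s$ are independent of the path of $\bX$ up to time $s$, so $\bX$ is Markov. As $\bX_T=\varphi_0(\xi)$, it is periodic by \eqref{eq:flow}.

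\smallskip
\emph{Step 2: the noise converges.} The variable $A^n_t/n$ has mean tending to $\int_0^t\lambda_s\,ds$ and variance tending to zero. By \eqref{eq:QV}, Theorem~\ref{th:fluid}, and \eqref{eq:q},
\[
[M^n]_t\to2\int_0^t\lambda_s\,ds+\bq_0-\bq_t=\int_0^t\bigl(\lambda_s+d_s(\bq_s)\bigr)\,ds\quad\text{in probability.}
\]
By (B) and the hypothesis on $\alpha^n$, it follows that $Y^n\Rightarrow Y$.

\smallskip
\emph{Step 3: the maps converge.} With $u=\sqrt n(\bq_t-\kappa_t)$, the identity $a\wedge b=a-(a-b)^+$ gives
\[
g^n_t(x)=\beta^n_t(\bq_t\wedge\kappa_t)+\gamma^n_t(\bq_t-\kappa_t)^++\mu^n_tx+(\theta^n_t-\mu^n_t)\bigl[(u+x-\delta^n_t)^+-u^+\bigr].
\]
The square bracket is at most $|x-\delta^n_t|$ in absolute value. It tends to $0$, $(x-\delta_t)^+$, or $x-\delta_t$ according as $\bq_t$ is less than, equal to, or greater than $\kappa_t$. Hence $g^n_t(x)\to g_t(x)$. Moreover, for some constant $C$ and all large $n$,
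\[
|g^n_t(x)|\le C(1+|\beta_t|+|\gamma_t|+\mu_t+\theta_t)(1+|x|)\qquad\text{for all }t\text{ and }x .
\]
By dominated convergence,
\begin{equation}\label{eq:g}
\int_0^t|g^n_s(z_s)-g_s(z_s)|\,ds\to0\qquad\text{for all }z\in\D\text{ and }t\ge0 .
\end{equation}
Now let $y^n\to y$ in $\D$ with $y$ continuous, and let $z=\Phi_g(0,y)$. The path $z$ also solves the equation with drift $g^n$, initial value $0$, and input $y+\int_0^\cdot(g^n_s(z_s)-g_s(z_s))\,ds$. By \eqref{eq:con} and \eqref{eq:g},
\[
\|\Phi_{g^n}(0,y^n)-z\|_t\le2\|y^n-y\|_t+2\int_0^t|g^n_s(z_s)-g_s(z_s)|\,ds\to0 .
\]
Put $Z^n=\Phi_{g^n}(0,Y^n)$ and $Z=\Phi_g(0,Y)$. Step 2 and (C) now show that
\begin{equation}\label{eq:Z}
S_\ell Z^n\Rightarrow S_\ell Z\qquad\text{for every }\ell\in\Z_+ .
\end{equation}

\smallskip
\emph{Step 4: the initial state is forgotten.} By \eqref{eq:g} with $z=0$, the sequence $\|R^n\|_T$ is bounded, so $\limsup_n\E|\bX^n_0|<\infty$ by Lemma~\ref{le:mom}. Let $X=\Phi_g(X_0,Y)$ be any periodic solution of \eqref{eq:sde}. By \eqref{eq:X} and \eqref{eq:con},
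\[
\sup_{t\ge\ell T}|\bX^n_t-Z^n_t|\le\rho_n^\ell|\bX^n_0|,\qquad
\sup_{t\ge\ell T}|X_t-Z_t|\le\rho^\ell|X_0| .
\]
Let $f:\D\to[0,1]$ be Lipschitz with constant $1$. Since $\bX^n$ and $X$ are periodic,
\begin{align*}
|\E f(\bX^n)-\E f(X)|&=|\E f(S_\ell\bX^n)-\E f(S_\ell X)|\\
&\le\rho_n^\ell\,\E|\bX^n_0|+|\E f(S_\ell Z^n)-\E f(S_\ell Z)|+\E\bigl(1\wedge\rho^\ell|X_0|\bigr).
\end{align*}
Let $n\to\infty$, using \eqref{eq:Z} and $\rho_n\to\rho<1$, and then let $\ell\to\infty$. This gives $\E f(\bX^n)\to\E f(X)$, so $\bX^n\Rightarrow X$. As $X$ was an arbitrary periodic solution, all periodic solutions have the same law.
\end{proof}

\begin{remark}
Lemma~\ref{le:mom} involves $\alpha^n$ only through its indefinite integral, which is all that the hypotheses control. The second-moment bound in the appendix of \cite{P} grows with $\int_0^T|\alpha^n_s|\,ds$, and this quantity may diverge under the same hypotheses. An example is $\lambda_t=1$ and $\alpha^n_t=n^{1/4}\sin(2\pi nt/T)$.
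\end{remark}

\begin{remark}
The death rates used here are those of the martingale decomposition in \cite{P}. For noninteger $K^n_t$, the sample-path equation in \cite{P} rounds $k\wedge K^n_t$ and $(k-K^n_t)^+$ down. Both theorems also hold for that variant when $\int_0^T\lambda_s\,ds>0$, as is assumed there. Indeed, rounding changes the death rate by at most $\mu^n_t+\theta^n_t$. This leaves \eqref{eq:QV} intact, adds to $Y^n$ and $R^n$ a term that is $O(n^{-1/2})$ on bounded intervals, and adds a constant to the bound on $m_{\ell T}$ in Lemma~\ref{le:Q}. For large $n$, the chain in that lemma is irreducible and aperiodic either on $\Z_+$ or on $\{1,2,\dots\}$, and in the latter case it leaves $0$ almost surely.
\end{remark}

\section{Convergence of the stationary regimes}
\label{sec:stat}

Let all rates be constant in time, with $\mu,\theta>0$, and let $K^n_t=n$ and $\kappa_t=1$. Then $\bq$ is the root of $d(q)=\lambda$. It equals $\lambda/\mu$ if $\lambda\le\mu$ and $1+(\lambda-\mu)/\theta$ otherwise.

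\begin{corollary}
If $\alpha^n\to\alpha$, $\beta^n\to\beta$, and $\gamma^n\to\gamma$, then $\bX^n$ is stationary for large $n$ and converges in distribution to the unique stationary solution of $dX_t=(\alpha-g(X_t))\,dt+\sqrt{2\lambda}\,dW_t$, where
\[
g(x)=\begin{cases}
\beta\lambda/\mu+\mu x&\text{if }\lambda<\mu,\\
\beta+\mu(x\wedge0)+\theta x^+&\text{if }\lambda=\mu,\\
\beta+\gamma(\lambda-\mu)/\theta+\theta x&\text{if }\lambda>\mu .
\end{cases}
\]
\end{corollary}

\begin{proof}
Apply Theorem~\ref{th:diff} with $T=1$ and $\delta=0$. Any time shift of $\bQ^n$ is again a periodic version of $Q^n$, and any time shift of $\bX$ is again a periodic solution of \eqref{eq:sde}. By uniqueness in law, both processes are stationary.
\end{proof}

\appendix
\section{Appendix}

\begin{proof}[Proof of Lemma~\ref{le:con}]
The function $F_t$ has the locally integrable Lipschitz constant $\mu_t\vee\theta_t$, and $F_t(0)$ is locally integrable. Picard iteration therefore gives a solution that depends measurably on $(x,y)$. Let $z$ and $z'$ be solutions for the data $(x,y)$ and $(x',y')$. Write $F_s(z_s)-F_s(z'_s)=c_s(z_s-z'_s)$, where $c$ is measurable and $\mu_s\wedge\theta_s\le c_s\le\mu_s\vee\theta_s$. With $v=y-y'$, the function $w=z-z'-v$ is absolutely continuous, $w_0=x-x'$, and $\dot w_t=-c_t(w_t+v_t)$ a.e. Solving this linear equation gives
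\[
z_t-z'_t=e^{-\int_0^tc_r\,dr}(x-x')+v_t-\int_0^tc_s\,e^{-\int_s^tc_r\,dr}\,v_s\,ds .
\]
Here $e^{-\int_0^tc_r\,dr}\le\rho^{\lfloor t/T\rfloor}$, and the nonnegative weight $c_se^{-\int_s^tc_r\,dr}$ has integral at most $1$ over $[0,t]$. This proves \eqref{eq:con}, and with it uniqueness. The zero function is the solution for $x'=0$ and $y'=\int_0^\cdot F_s(0)\,ds$, so \eqref{eq:bd} is a special case of \eqref{eq:con}. The argument for $(\mu^n,\theta^n)$-drifts is identical.
\end{proof}

\end{document}
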